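\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\sph}{\mathbb S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}

\begin{document}

\title{Landweber exact spectra without $A$-infinity structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Landweber exact functor theorem does not lift to $A$-infinity ring spectra. For each prime $p$ we construct a finitely generated commutative ring $R$, free as an abelian group, such that the product of $E\otimes R$ does not come from an $A_{2p+1}$-structure for any Landweber exact $E$ with $E_*/p\neq0$. The arity is optimal. If $p=2$ and $E$ is even, $R$ can be taken of finite rank. We also construct even periodic Landweber exact spectra which carry no $A$-infinity structure at all, whatever the product.
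\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{Landweber exact ring spectrum} is a complex oriented homotopy commutative ring spectrum $E$ such that, for every prime $p$, each term of the sequence
\[p,\ v_1,\ v_2,\ \dots\]
acts injectively on the quotient of $E_*$ by the preceding ones. By Landweber's theorem \cite{Lan76}, see also \cite[\S2]{HS99}, every evenly graded commutative $MU_*$-algebra with this property is the homotopy ring of such a spectrum. This is the classical way of producing cohomology with coefficients in a formal group, as asked for by Cartier, see the account of Hopkins and Miller in \cite{Car01}. The product so obtained is only associative up to homotopy. In order to have a theory of $E$-modules we need an $A$-infinity structure, and it is a basic question whether there always is one.

There is one in the familiar examples, such as $MU$, $KU$, the completed Johnson--Wilson spectra \cite{Bak91}, the Lubin--Tate spectra \cite{Rez98,GH04}, and $BP$ \cite{BM13}. Since Robinson's work \cite{Rob89}, evenness has been a reliable source of such structures. For instance, any quotient of an even $E_2$-ring by a sequence of homotopy classes is an $A$-infinity ring \cite{Ang08,HW18}. The negative results we know of concern either commutativity, as for $KU$ with a ramified root of unity adjoined \cite{SVW99} and for $BP$ \cite{Law18}, or spectra with torsion, like Moore spectra, see \cite{Bha16,Bur22}. To our knowledge, no Landweber exact ring spectrum was known to lack an $A$-infinity structure.

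In this paper we answer the question in the negative. If $R$ is a commutative ring which is free as an abelian group and $E$ is Landweber exact, then so is the ring spectrum $E\otimes R$, whose homotopy ring is $E_*\otimes R$. For each prime $p$ we construct a finitely generated Cohen--Macaulay ring $R$ of this kind such that
\begin{center}
\emph{the product of $E\otimes R$ does not come from an $A_{2p+1}$-structure}
\end{center}
whenever $E_*/p\neq0$ (Theorem \ref{main}). Hence every Landweber exact theory which is not rational has a faithfully flat extension of finite type which is not an $A$-infinity ring. The arity cannot be lowered: $E\otimes R$ is an $A_{2p}$-ring if $E$ is an even $p$-local $E_\infty$-ring (Proposition \ref{sharp}). When $E_j=0$ for $0<j<2p-2$ we can replace $R$ with a ring $Q$ of finite rank over $\Z$. Thus, for $p=2$, $KU\otimes Q$ is an even periodic Landweber exact spectrum with finitely generated homotopy groups whose product is $A_4$ but not $A_5$.

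We might still hope for an $A$-infinity structure after changing the product. This fails too. For each $p$ there is a countable torsion-free commutative ring $\tilde R$ such that
\begin{center}
\emph{the underlying spectrum of $KU\otimes\tilde R$ has no $A_{2p+1}$-structure}
\end{center}
(Theorem \ref{bare}).

Our attention to perturbations of lower operations comes from Muro's treatment of truncated $A$-infinity algebras \cite{Mur20}. He shows that extending a structure across a suitable range of arities is a principal problem with linear coefficients, and that an obstruction can be pushed to later pages of a spectral sequence if we accept to perturb operations already chosen. Since the operation $m_n$ has degree $n-2$, both principles have a counterpart for Postnikov towers, which are the setting of our arguments. His theorems, which are about DG-operads, are not invoked.

Our obstruction appears in degree $2p-2$. If $E$ has no homotopy strictly between degrees $0$ and $2p-2$, the problem is linear and it splits along any grading of the ring. This is how we deal with $Q$. Otherwise the operations of lower degree can be perturbed, and two perturbations of opposite weights might cancel the obstruction. We rule this out by giving $R$ a singularity with very rigid modules. Their towers have no obstructions in the relevant range, so any $A_{2p+1}$-structure on $E\otimes R$, however chosen, passes to their endomorphism rings. After two such steps we obtain a cubical diagram of spectra which cannot exist.

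Other ingredients have their own precedents. The impossible cube is a relative of Carlsson's counterexample to the equivariant Moore space problem \cite{Car81}. The rigid modules come from the depth argument for quotient singularities of Schlessinger \cite{Sch71} and Iyama \cite{Iya07}, and encoding a configuration in a singularity is in the spirit of \cite{Vak06}. Lifting along Postnikov towers is a standard technique, compare \cite{GH04}. The ring $\tilde R$ is obtained by Corner's method \cite{Cor63}.

Our rings have nilpotent elements, and we do not know whether there are examples with $\pi_0$ a domain. We also leave open whether there are even periodic examples of finite rank at odd primes.

Throughout, $p$ is a fixed prime and
\[q=2p-2.\]
We work in the $\infty$-category of spectra, with smash product $\otimes$. Abelian groups and rings are identified with their Eilenberg--MacLane spectra, except that $E\otimes R$ always means the smash product of $E$ with the Moore spectrum of $R$. We write $\Map$ for mapping spaces and $\map$ for mapping spectra. Modules are right modules. For $p=2$ we read $Sq^2$ for $P^1$.

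There are six sections. The first one contains background. The cube is constructed in the second, and rigid modules are studied in the third. The fourth section deals with the linear range and the fifth with the singularity. The last section applies all this to Landweber exact spectra.

\section{Background on truncated products and the class $v_1$}

Let $X$ be a spectrum, or a module over an $E_\infty$-ring, equipped with a unit map whose cofiber is $\bar X$. The spaces of $A_n$-structures on $X$ form a tower whose limit is the space of $A$-infinity structures. An $A_{n-1}$-structure determines a map
\begin{equation}\label{stasheff}
\Sigma^{n-3}\bar X^{\otimes n}\longrightarrow X,
\end{equation}
and it extends to an $A_n$-structure if and only if this map is null. This is Stasheff's obstruction theory, see \cite[\S3]{Ang08}, \cite[\S2]{Bha16}, or \cite[\S4.1.6]{Lur17}.

\begin{lem}\label{truncate}
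If $A$ is an $A_{2p+1}$-ring spectrum, then $B=\tau_{\leq q}\tau_{\geq0}A$ has an $A$-infinity structure inducing the same products on homotopy groups in degrees between $0$ and $q$.
\end{lem}

\begin{proof}
The connective cover and the truncation of connective spectra are lax monoidal functors, so $B$ is an $A_{2p+1}$-ring. For $n>2p+1$ the source of \eqref{stasheff} is $q$-connected, while $B$ is $q$-truncated. Hence all further obstructions vanish.
\end{proof}

Recall that $\pi_j\sph_{(p)}=0$ for $0<j<q-1$ and that $\pi_{q-1}\sph_{(p)}\cong\Z/p$ is detected by $P^1$. Let $K=S^{2p+1}/C_p$ be the lens space.

\begin{lem}\label{lens}
There are maps of $p$-local spectra
\[\omega\colon S^q\longrightarrow\sph/p,\qquad i\colon\Sigma\sph/p\longrightarrow\Sigma^\infty K_{(p)}\]
such that the Bockstein $\alpha\in\pi_{q-1}\sph_{(p)}$ of $\omega$ is a generator, $i$ induces an isomorphism on $H_1(-;\F_p)$, and $i\circ\Sigma\omega$ is divisible by $p$.
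\end{lem}

\begin{proof}
The spectrum $\Sigma^\infty BC_p$ has a summand with one cell in each positive dimension congruent to $1$ or $2$ modulo $q$ \cite{Hol72}. Its $(q+2)$-skeleton $L$ has cells in dimensions $1,2,q+1,q+2$, and the bottom two form $\Sigma\sph/p$. The map $L\to\Sigma^\infty BC_p$ factors through $\Sigma^\infty K_{(p)}$ since $K\to BC_p$ is $(2p+1)$-connected. This defines $i$.

The third cell is attached along an element of $\pi_{q-1}(\sph/p)\cong\Z/p$, which is detected by $P^1$ on $H^1(BC_p;\F_p)$. This operation vanishes, so the $(q+1)$-skeleton is $\Sigma\sph/p\vee S^{q+1}$. Let $(\Sigma\omega,a)$ be the attaching map of the top cell. The degree $a$ is divisible by $p$ because $H_{q+1}(BC_p;\F_p)\neq0$. Therefore $\Sigma\omega$ becomes divisible by $p$ in $L$. Finally, $\alpha\neq0$ because $P^1$ is the $p$th power on $H^2(BC_p;\F_p)$, which is non-zero.
\end{proof}

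\begin{defn}
Let $Y$ be a spectrum such that $\pi_{q-1}Y$ has no $p$-torsion, so that $\pi_q(Y\otimes\sph/p)=(\pi_qY)/p$. We define the homomorphism
\[v\colon\pi_0Y\longrightarrow(\pi_qY)/p,\qquad v(y)=y\otimes\omega.\]
\end{defn}

The operation $v$ only depends on the spectrum $Y$, and it commutes with all maps between such spectra. For $Y=MU$, the element $v(1)$ is $v_1$ up to a unit of $\F_p$, see \cite[\S1.3 and \S4.3]{Rav86}. In particular,
\begin{equation}\label{nonzero}
v(1)\neq0\quad\text{if $E$ is Landweber exact and $E_*/p\neq0$.}
\end{equation}

\section{A cube which does not lift to spectra}

An \emph{$n$-cube} is a functor from the poset of subsets of $\{1,\dots,n\}$. A \emph{lattice} is a finitely generated free abelian group.

Choose a finite triangulation of $K$, with face poset $\mathcal K$. A generator $\zeta\in H^1(K;\F_p)$ classifies an extension of local systems
\[0\longrightarrow\F_p\longrightarrow J\longrightarrow\F_p\longrightarrow0\]
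with constant ends, that we regard as functors on $\mathcal K$. Let $\mathcal P$ be the poset obtained from $\mathcal K$ by adding first an element $*$, incomparable with all the others, and then a minimum $\bot$ and a maximum $\top$. We extend $J$ to $\mathcal P$ by
\[J(\bot)=\F_p,\qquad J(*)=0,\qquad J(\top)=\F_p,\]
using the two maps in the extension.

\begin{defn}\label{cube}
Let $n$ be the cardinality of $\mathcal P$. We embed $\mathcal P$ in the poset of subsets of $\mathcal P\setminus\{\bot\}\cong\{1,\dots,n-1\}$ by $a\mapsto\{b\mid\bot<b\leq a\}$, and we extend $J$ to an $(n-1)$-cube of finite abelian groups by left Kan extension. Choose surjections $L_\tau\to J(\tau)$ from lattices, with $L_\varnothing=\Z$, and put
\[F^0(\sigma)=\bigoplus_{\tau\subseteq\sigma}L_\tau,\qquad F^1=\operatorname{Ker}[F^0\twoheadrightarrow J].\]
We denote by $F$ the $n$-cube of lattices defined by the inclusion $F^1\to F^0$.
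\end{defn}

Note that $F^1(\varnothing)\to F^0(\varnothing)$ is isomorphic to $p\colon\Z\to\Z$. In particular $F(\varnothing)\cong\Z$.

\begin{prop}\label{nocube}
Let $W_j$, $j\geq0$, be torsion-free $\Z_{(p)}$-modules, and let $X$ be an $n$-cube of connective spectra with isomorphisms of cubes $\pi_jX\cong F\otimes W_j$. Then $v$ vanishes on $\pi_0X(\varnothing)$.
\end{prop}

\begin{proof}
We regard $X$ as a map $X^1\to X^0$ of $(n-1)$-cubes, with cofiber $Z$. Since $W_j$ is flat, $\pi_jZ\cong J\otimes W_j$. At the initial vertex we have a cofiber sequence
\[Y^1\stackrel{g}{\longrightarrow}Y^0\longrightarrow Y,\]
where $Y^1=X(\varnothing)$, $Y=Z(\bot)$, and $\pi_jg$ is $p\colon W_j\to W_j$.

Since $Z(*)=0$, the squares with vertices $\bot,\sigma,*,\top$ provide null sequences $Y\to Z(\sigma)\to Z(\top)$, natural in $\sigma\in\mathcal K$. They are short exact on homotopy groups, hence cofiber sequences. The connecting map is a transformation between constant functors on $\mathcal K$, i.e.\ a map
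\[\Sigma^\infty K_+\otimes Z(\top)\longrightarrow\Sigma Y.\]
Let $w\in W_0$, with class $\bar w\in W_0/p$. Restricting along $\bar w\in\pi_0Z(\top)$ we obtain a map $h\colon\Sigma^\infty K\to\Sigma Y$. Its composite with $\Sigma Y\to\Sigma\pi_0Y$ classifies the pull-back of the extension $\pi_0Z=J\otimes W_0$ along $\bar w$, so it is $\pm\zeta\otimes\bar w\in H^1(K;W_0/p)$.

Let $f\colon\sph/p\to Y$ be the desuspension of $hi$, see Lemma \ref{lens}. On the bottom cell, $f$ is a unit multiple of $\bar w$. Moreover, $f\omega$ is divisible by $p$ in $\pi_qY=W_q/p$, so $f\omega=0$. Therefore $f$ extends to the cofiber $T$ of $\omega$. Let $C$ be the cofiber of $\alpha$, with bottom cell $\iota$. There is a cofiber sequence of $p$-local spectra
\[C\stackrel{r}{\longrightarrow}\sph_{(p)}\longrightarrow T\]
with $r\iota=\pm p$. Lift the bottom class of $T\to Y$ to $y\in\pi_0Y^0$. Completing the map of cofiber sequences we get $c\colon C\to Y^1$ with $gc=yr$. Evaluating on $\iota$ gives $p\cdot c\iota=\pm p\cdot y$ in $W_0$. Hence $c\iota$ is congruent modulo $p$ to a unit multiple of $w$.

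The class $\iota\otimes\omega\in\pi_q(C\otimes\sph/p)$ has Bockstein $\iota\alpha=0$, so it is the reduction of some $t\in\pi_qC$. Thus $v(c\iota)$ is the reduction of $ct\in\pi_qY^1$. Now $gct=yrt$ vanishes, because $rt\in\pi_q\sph_{(p)}$ has finite order and $\pi_qY^0$ is torsion-free. Since $\pi_qg$ is injective, $ct=0$. We conclude that $v(w)=0$.
\end{proof}

\section{The tower of a rigid module}

In this section $R$ is any commutative noetherian ring which is torsion-free as an abelian group.

\begin{defn}\label{realization}
A \emph{system of coefficients} $V$ over $R$ consists of a commutative $R_{(p)}$-algebra $V_0$ and $V_0$-modules $V_1,\dots,V_q$, all of them flat over $R$, together with an element $\nu\in V_q/p$. We put $V_j=0$ for $j>q$.

Let $\Lambda$ be a torsion-free associative $R$-algebra, finitely generated as an $R$-module. A \emph{$V$-realization} of $\Lambda$ is a connective $A$-infinity ring spectrum $B$ with isomorphisms
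\[\pi_jB\cong\Lambda\otimes_RV_j,\qquad j\geq0,\]
of rings for $j=0$ and of bimodules over this ring for $j>0$, such that $v(1)=1\otimes\nu$.
\end{defn}

Nothing is assumed about the Postnikov invariants of $B$ besides the value of $v(1)$. The following result therefore applies to all perturbations of a given structure at once.

\begin{prop}\label{transfer}
Let $N$ be a finitely generated $\Lambda$-module, torsion-free as an abelian group, such that
\[\Ext^s_\Lambda(N,N)=0,\qquad1\leq s\leq q+2.\]
If $\Lambda$ has a $V$-realization then so does $\End_\Lambda(N)$.
\end{prop}

\begin{proof}
Let $B$ be a $V$-realization of $\Lambda$, and put $B_0=\pi_0B$ and $N_t=N\otimes_RV_t$. Since $V_t$ is flat over $R$ and $N$ has a resolution by finitely generated free $\Lambda$-modules,
\begin{equation}\label{flat}
N_0\otimes^{\mathbb L}_{B_0}\pi_tB\simeq N_t,\qquad
\Ext^s_{B_0}(N_0,N_t)\cong\Ext^s_\Lambda(N,N)\otimes_RV_t.
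\end{equation}
For a connective $B$-module $X$ write $H_s(X)=\pi_s(X\otimes_BB_0)$. We will use the cofiber sequence
\begin{equation}\label{aug}
X\otimes_B\tau_{\geq1}B\longrightarrow X\longrightarrow X\otimes_BB_0.
\end{equation}
It shows that $H_0(X)=\pi_0X$, and that $H_1(X)=0$ if $X$ is discrete.

Call $X$ a \emph{$j$-stage} if it is $j$-truncated, $H_0(X)=N_0$, and $H_s(X)=0$ for $1\leq s\leq j+1$. The module $N_0$ is a $0$-stage. Let $X$ be a $j$-stage. The Postnikov tower of $B$ filters the first term of \eqref{aug}, with layers
\[\Sigma^t(X\otimes_BB_0)\otimes_{B_0}\pi_tB,\qquad1\leq t\leq q.\]
By \eqref{flat}, the only homotopy of the $t$th layer in degrees $\leq j+2$ is $N_t$ in degree $t$. Hence $\pi_t(X\otimes_B\tau_{\geq1}B)\cong N_t$ for $1\leq t\leq j+1$. The long exact sequence of \eqref{aug} now shows that the action of $B$ induces isomorphisms $N_t\cong\pi_tX$ for $t\leq j$, and that
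\[H_{j+2}(X)\cong N_{j+1}.\]
The first Postnikov invariant of the $B_0$-module $X\otimes_BB_0$ lies in $\Ext^{j+3}_{B_0}(N_0,N_{j+1})$. This group vanishes: by hypothesis if $j<q$, and because $N_{j+1}=0$ otherwise. So there is a map $X\otimes_BB_0\to\Sigma^{j+2}N_{j+1}$ inducing an isomorphism on $\pi_{j+2}$. Let $X'$ be the fiber of its adjoint $X\to\Sigma^{j+2}N_{j+1}$. Since $H_0(N_{j+1})=N_{j+1}$ and $H_1(N_{j+1})=0$, the long exact sequence in $H_*$ shows that $X'$ is a $(j+1)$-stage.

We obtain a tower of principal fibrations which is constant from the $q$th stage on. Its limit $\tilde N$ satisfies $\pi_t\tilde N\cong N_t$ and $\tilde N\otimes_BB_0\simeq N_0$. Mapping $\tilde N$ into its own Postnikov tower gives a spectral sequence
\[E_2^{st}=\Ext^s_{B_0}(N_0,N_t)\Longrightarrow\pi_{t-s}\map_B(\tilde N,\tilde N).\]
The terms with $s>0$ and $t-s\geq-1$ vanish by \eqref{flat}. Therefore the connective $A$-infinity ring $B'=\tau_{\geq0}\map_B(\tilde N,\tilde N)$ satisfies
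\[\pi_tB'\cong\Hom_{B_0}(N_0,N_t)\cong\End_\Lambda(N)\otimes_RV_t,\]
the first isomorphism being given by the action on $\pi_0\tilde N$. These isomorphisms have the multiplicative properties required in Definition \ref{realization}, since an element of $\pi_0B'$ acts on $\pi_t\tilde N=N_0\otimes_{B_0}\pi_tB$ through the first factor.

It remains to compute $v(1_{B'})$. Given $x\in N$, evaluation at $x\otimes 1\in N_0$ and the action on this class are maps of spectra $B'\to\tilde N\leftarrow B$ which take both units to $x\otimes1$. By naturality,
\[v(1_{B'})(x)=v(x\otimes1)=x\otimes\nu\in N_q/p.\]
As $N_q$ is torsion-free, $\Hom_\Lambda(N,N_q)/p$ injects into $\Hom_\Lambda(N,N_q/p)$. Hence $v(1_{B'})=1\otimes\nu$.
\end{proof}

\section{The linear range}

We now store the $n$-cube $F$ of Definition \ref{cube} in a commutative ring.

\begin{defn}\label{Qdef}
We define the trivial square-zero extension
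\[Q=\Z[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)\oplus\bigoplus_{\sigma\subseteq\{1,\dots,n\}}F(\sigma),\]
where $y_i$ acts on $F(\sigma)$ as the map $F(\sigma)\to F(\sigma\cup\{i\})$ if $i\notin\sigma$, and as zero otherwise. We write $y^\sigma=\prod_{i\in\sigma}y_i$. Put
\[m=2p+2,\qquad k=(m+1)3^{n+1},\qquad G=\Z/k,\]
and consider the elements of $G$
\[g_\sigma=(m+1)\sum_{i\in\sigma}3^i,\qquad g_\infty=-(m+1).\]
We grade $Q$ by $G$, giving $y^\sigma$ the \emph{weight} $g_\sigma$ and $F(\sigma)$ the weight $g_\sigma-g_\infty$.
\end{defn}

The ring $Q$ is free of finite rank over $\Z$. A congruence $\sum_{i=0}^nc_i3^i\equiv0$ modulo $3^{n+1}$ with $|c_i|\leq2$ forces all $c_i$ to vanish. Hence
\begin{equation}\label{weights}
Q_{g_\sigma-g_\infty}=F(\sigma),\qquad
Q_{g_\tau-g_\sigma}=\begin{cases}\Z\cdot y^{\tau\setminus\sigma},&\sigma\subseteq\tau;\\0,&\text{otherwise.}\end{cases}
\end{equation}
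In particular $Q_0=\Z$. Shifts of graded modules are denoted by $M(g)_h=M_{g+h}$. Let $a$ and $b$ run over the subsets of $\{1,\dots,n\}$ and the symbol $\infty$. We denote by
\begin{equation}\label{Delta}
\Delta=\End\Big(\bigoplus_aQ(g_a)\Big)
\end{equation}
the ring of weight preserving $Q$-linear endomorphisms. It has orthogonal idempotents $e_a$ with $e_b\Delta e_a=Q_{g_b-g_a}$.

\begin{prop}\label{noDelta}
If $(W,\nu)$ is a system of coefficients over $\Z$ and $\Delta$ has a $W$-realization, then $\nu=0$.
\end{prop}

\begin{proof}
We may assume $W_0\neq0$. Let $B$ be a realization. The idempotents $e_a$ split off $B$-modules $P_a$ from $B$, with
\[\pi_j\map_B(P_a,P_b)=Q_{g_b-g_a}\otimes W_j.\]
Consider the objects $y^\sigma\colon P_\varnothing\to P_\sigma$ in the $\infty$-category of $B$-modules under $P_\varnothing$. The space of maps from $y^\sigma$ to $y^\tau$ is the fiber over $y^\tau$ of
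\[\Map_B(P_\sigma,P_\tau)\longrightarrow\Map_B(P_\varnothing,P_\tau).\]
By \eqref{weights}, this map is an equivalence if $\sigma\subseteq\tau$. Otherwise its source is contractible and it lands in the component of $0\neq y^\tau$. So these objects span a full subcategory equivalent to the poset of subsets of $\{1,\dots,n\}$. We get an $n$-cube of $B$-modules $\sigma\mapsto P_\sigma$ whose maps represent the elements $y^{\tau\setminus\sigma}$.

The cube of spectra $X(\sigma)=\map_B(P_\infty,P_\sigma)$ then satisfies $\pi_jX\cong F\otimes W_j$. Let $f\in F(\varnothing)\subset\Delta$ be a generator. Multiplication by $f\otimes1$ is a map of spectra $B\to B$, so $v(f\otimes1)=f\otimes\nu$. The same formula holds in the retract $X(\varnothing)$ of $B$. By Proposition \ref{nocube}, $\nu=0$.
\end{proof}

A realization of $Q$ need not respect the grading, so it does not directly give a realization of $\Delta$. This can be remedied when the extension problem is linear.

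\begin{prop}\label{linear}
Let $(W,\nu)$ be a system of coefficients over $\Z$ with $W_j=0$ for $0<j<q$. If $Q$ has a $W$-realization, then $\nu=0$.
\end{prop}

\begin{proof}
Let $B$ be a realization. Its two homotopy groups $\pi_0=Q\otimes W_0$ and $\pi_q=Q\otimes W_q$ are $G$-graded. The ring $B$ is a square-zero extension of $\pi_0$ \cite[Corollary 7.4.1.28]{Lur17}. That is, it is classified by a map of $A$-infinity rings over $\pi_0$,
\[d\colon\pi_0\longrightarrow\pi_0\oplus\Sigma^{q+1}\pi_q.\]

The functor from $G$-graded spectra to spectra which adds up all components is monoidal. Its right adjoint $Y\mapsto Y[G]$ puts $Y$ in every weight. Thus $d$ corresponds to a map of graded $A$-infinity rings $\pi_0\to\pi_0[G]\oplus\Sigma^{q+1}\pi_q[G]$ lifting the unit of the adjunction. Equivalently, it is a graded derivation of $\pi_0$ with values in $\Sigma^{q+1}\pi_q[G]$. The map $\pi_q[G]\to\pi_q$ given in weight $g$ by the projection onto the summand of weight $g$ is a map of graded $\pi_0$-bimodules. Composing with it, we get a graded derivation with values in $\Sigma^{q+1}\pi_q$. It classifies a $G$-graded $A$-infinity ring $B'$ with the same homotopy ring as $B$.

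The Postnikov invariant of the weight $0$ component $B'_0$ is the composite
\[(\pi_0)_0\subset\pi_0\longrightarrow\Sigma^{q+1}\pi_q\longrightarrow\Sigma^{q+1}(\pi_q)_0,\]
where the middle arrow is the Postnikov invariant of $B$. The two-stage spectrum defined by omitting the last arrow maps to both $B$ and $B'_0$. By naturality of $v$, we have $v(1)=1\otimes\nu$ in $B'_0$. Therefore the endomorphism ring spectrum of the graded $B'$-module $\bigoplus_aB'(g_a)$ is a $W$-realization of $\Delta$, and Proposition \ref{noDelta} applies.
\end{proof}

\section{A cyclic quotient singularity}

Beyond the linear range we cannot discard the components of non-zero weight of a structure. We will recover the grading from the modules over a singular ring instead.

\begin{defn}\label{Rdef}
With the notation of Definition \ref{Qdef}, let $S=Q[x_1,\dots,x_m]$ be the $G$-graded polynomial ring where each $x_i$ has weight $1$. We define
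\[R=S_0.\]
Setting $x_i=0$ gives an augmentation $R\to Q_0=\Z$. We denote by $\mathfrak n$ the kernel of the composite $R\to\Z\to\F_p$.
\end{defn}

Each $S_g$ is free of finite rank over the subring $\Z[x_1^k,\dots,x_m^k]\subset R$. In particular $R$ is a finitely generated Cohen--Macaulay ring, and it is free as an abelian group.

\begin{lem}\label{rigid1}
Multiplication induces isomorphisms $S_{h-g}\cong\Hom_R(S_g,S_h)$, and $\Ext^s_R(S_g,S_h)=0$ for $1\leq s\leq q+2$.
\end{lem}

\begin{proof}
Let $I=(x_1^k,\dots,x_m^k)\subset R$ and $U=\operatorname{Spec}R\setminus V(I)$. Where $x_i^k$ is invertible, $S_g$ is freely generated by $x_i^g$. Hence $S_g$ is a line bundle on $U$, and multiplication identifies $S_{h-g}$ with the sheaf of maps from $S_g$ to $S_h$ on $U$.

The local cohomology $H_I^*(S_h)$ is concentrated in degree $m$, by freeness over $\Z[x_1^k,\dots,x_m^k]$. Applying $\mathbb R\Hom_R(S_g,-)$ to the triangle
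\[\mathbb R\Gamma_I(S_h)\longrightarrow S_h\longrightarrow\mathbb R\Gamma(U,S_h)\]
we obtain $\Ext^s_R(S_g,S_h)\cong H^s(U,S_{h-g})$ for $s\leq m-2$. The same triangle for $S_{h-g}$ shows that this group is $S_{h-g}$ for $s=0$ and zero for $1\leq s\leq m-2$. Finally, $m-2=q+2$.
\end{proof}

By this lemma, $\Gamma=\End_R(S)$ is the endomorphism ring of the projective generator $\bigoplus_{g\in G}S(g)$ of the category of $G$-graded $S$-modules. This category is therefore $R$-linearly equivalent to the category of $\Gamma$-modules. We regard $Q=S/(x_1,\dots,x_m)$ as a graded $S$-module, and we denote by $N$ the $\Gamma$-module corresponding to $\bigoplus_aQ(g_a)$.

\begin{lem}\label{rigid2}
We have $\End_\Gamma(N)=\Delta$ and $\Ext^s_\Gamma(N,N)=0$ for all $s>0$. The ring $R$ acts on $\Delta$ through its augmentation.
\end{lem}

\begin{proof}
The first and last claims follow from \eqref{Delta}, since the $x_i$ act trivially. The $s$th term of the Koszul resolution of $Q(g_a)$ is a sum of copies of $S(g_a-s)$, $0\leq s\leq m$. The graded maps from this module to $Q(g_b)$ form the group $Q_{g_b-g_a+s}$. The elements $g_a$, $g_b$, and all weights of $Q$ are multiples of $m+1$, which divides $k$. Hence this group vanishes for $1\leq s\leq m$.
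\end{proof}

\begin{thm}\label{singular}
Let $A$ be an $A_{2p+1}$-ring spectrum with a ring homomorphism $R\to\pi_0A$. Suppose that, for $0\leq j\leq q$, the left and right actions of $\pi_0A$ on $\pi_jA$ agree and $\pi_jA$ is flat over $R$. Then $v(1)$ vanishes in $\pi_qA/\mathfrak n\pi_qA$.
\end{thm}

\begin{proof}
The groups $V_j=\pi_jA_{(p)}$, $0\leq j\leq q$, and the element $\nu=v(1)$ form a system of coefficients over $R$. By Lemma \ref{truncate}, $R$ has a $V$-realization. By Proposition \ref{transfer} and Lemma \ref{rigid1}, so does $\Gamma$. By Proposition \ref{transfer} and Lemma \ref{rigid2}, so does $\Delta$. Since $R$ acts on $\Delta$ through $\Z$, a $V$-realization of $\Delta$ is also a realization for the system $W=\Z\otimes_RV$ over $\Z$. By Proposition \ref{noDelta}, the image of $\nu$ in $W_q/p=\pi_qA/\mathfrak n\pi_qA$ is zero.
\end{proof}

\section{Landweber exact spectra}

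The Moore spectrum of a commutative ring which is free as an abelian group is a wedge of spheres. It is a homotopy commutative ring spectrum, since maps between such wedges are determined by $\pi_0$. If $E$ is Landweber exact then so are $E\otimes R$ and $E\otimes Q$, because their homotopy rings are flat over $E_*$.

\begin{thm}\label{main}
Let $E$ be a Landweber exact ring spectrum with $E_*/p\neq0$, and let $R$ and $Q$ be the rings in Definitions \ref{Rdef} and \ref{Qdef}.
\begin{enumerate}
\item No $A_{2p+1}$-structure on the spectrum $E\otimes R$ induces the given product on $E_*\otimes R$.
\item If $E_j=0$ for $0<j<2p-2$, no $A_{2p+1}$-structure on the spectrum $E\otimes Q$ induces the given product on $E_*\otimes Q$.
\end{enumerate}
\end{thm}

\begin{proof}
The groups $E_j$ are torsion-free, so $E_j\otimes R$ is flat over $R$. By naturality along $E\to E\otimes R$, the image of $v(1)$ in $(E_q\otimes R)/\mathfrak n=E_q/p$ is the element $v(1)$ of $E$. It is non-zero by \eqref{nonzero}, so (1) follows from Theorem \ref{singular}. A structure as in (2) would give, by Lemma \ref{truncate}, a realization of $Q$ with coefficients $W_j=(E_j)_{(p)}$ and $\nu=v(1)\neq0$. This contradicts Proposition \ref{linear}.
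\end{proof}

Part (2) applies to all even $E$ with $E_*/2\neq0$ when $p=2$, and to $BP$ and the Johnson--Wilson spectra of positive height at every prime. Part (1) applies moreover to $KU$, $MU$, and the Lubin--Tate spectra of characteristic $p$, for all $p$.

\begin{prop}\label{sharp}
Let $E$ be an even $E_\infty$-ring, $p$-local if $p$ is odd. Then the products of $E\otimes R$ and $E\otimes Q$ come from $A_{2p}$-structures.
\end{prop}

\begin{proof}
We treat $R$, the case of $Q$ being identical. Let $M$ be the Moore spectrum of $R$, localized at $p$ if $p$ is odd. The group $\bar R=R/\Z$ is free. The obstruction \eqref{stasheff} for $M$ in arity $n$ therefore lies in
\[\Hom(\bar R^{\otimes n},\pi_{n-3}M).\]
The product of $R$ defines an $A_2$-structure. The obstruction for $n=3$ is its associator, which is zero. For $4\leq n\leq2p-1$ the obstruction group vanishes. Hence $E\otimes M$ is an $A_{2p-1}$-algebra in $E$-modules. There, the next obstruction lies in $\Hom(\bar R^{\otimes2p},E_{2p-3}\otimes R)=0$.
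\end{proof}

\begin{rem}
Theorem \ref{singular} only needs flatness, so it also applies to the completion $R^\wedge_{\mathfrak n}$. The multiplicative formal group over this complete noetherian local ring defines an even periodic Landweber exact ring spectrum whose product is not $A$-infinity. By contrast, the Lubin--Tate rings always give $A$-infinity ring spectra \cite{Rez98}.
\end{rem}

The underlying spectrum of $KU\otimes R$ is a wedge of copies of $KU$, and it has many other products. In order to exclude them, we enlarge $R$ until its additive group determines its multiplication.

\begin{lem}\label{corner}
There is a countable torsion-free commutative $R_{(p)}$-algebra $\tilde R$, flat over $R$, such that $\tilde R/p=R/p$ and every additive endomorphism of $\tilde R$ is multiplication by an element of $\tilde R$.
\end{lem}

\begin{proof}
Let $\hat R$ be the $p$-adic completion of $R$. Choose $p$-adic integers $s_{r,i}$ and $t_{r,i}$, for $r\in R$ and $i\in\mathbb N$, which are algebraically independent over $\Q$. Since $R$ is free as an abelian group, the polynomial ring $D=R\otimes\Q[s_{r,i},t_{r,i}]$ embeds in $\hat R[1/p]$. The elements
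\[\xi_{r,i}=s_{r,i}+t_{r,i}\,r\]
generate a polynomial subalgebra $D'\subset D$ over $R\otimes\Q$, as we see by setting all $t_{r,i}=0$. We define $\tilde R=D'\cap\hat R$.

We have $\tilde R[1/p]=D'$ and $\tilde R\cap p^j\hat R=p^j\tilde R$, so $\tilde R/p^j=R/p^j$ for all $j$. As $p$ is a non-zero-divisor in $R$ and in $\tilde R$, the groups $\operatorname{Tor}^R_{>0}(\tilde R,M)$ vanish if $pM=0$, hence if $M$ is $p$-power torsion. They also vanish if $p$ is invertible on $M$, because $D'$ is flat over $R$. The kernel and the cokernel of $M\to M[1/p]$ are $p$-power torsion, so $\tilde R$ is flat.

An additive endomorphism $\phi$ of $\tilde R$ extends to a continuous $\Z_p$-linear endomorphism of $\hat R$. Given $r\in R$, choose $i$ such that $\xi_{r,i}$ does not occur in the polynomials $\phi(1)$ and $\phi(r)$. Write $s=s_{r,i}$ and $t=t_{r,i}$. The derivation $\partial/\partial t-r\,\partial/\partial s$ of $D$ vanishes on $D'$. Applying it to
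\[\phi(\xi_{r,i})=s\,\phi(1)+t\,\phi(r)\in D'\]
we get $\phi(r)=r\phi(1)$. By continuity, $\phi$ is multiplication by $\phi(1)$.
\end{proof}

Since $\tilde R$ is torsion-free, the multiplicative formal group over $\tilde R$ is Landweber exact. The associated ring spectrum is $KU\otimes\tilde R$, with homotopy ring $\tilde R[u^{\pm1}]$, $|u|=2$.

\begin{thm}\label{bare}
The underlying spectrum of the even periodic Landweber exact ring spectrum $KU\otimes\tilde R$ admits no $A_{2p+1}$-structure, for any choice of unit and product. In particular, it is not equivalent to an $A$-infinity ring spectrum.
\end{thm}

\begin{proof}
Suppose that $A=KU\otimes\tilde R$ has such a structure, with product $*$ and unit $e\in\pi_0A=\tilde R$. Applying Lemma \ref{corner} in each variable, we find $c\in\tilde R$ with $a*b=cab$ for all $a,b\in\tilde R$. Then $ce=1$, and $a\mapsto ea$ is a ring isomorphism from $\tilde R$ to $(\pi_0A,*)$.

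Through this isomorphism, the left and right actions on $\pi_{2j}A=\tilde Ru^j$ are unital additive maps $\tilde R\to\End_\Z(\tilde R)=\tilde R$. By Lemma \ref{corner}, both are the identity. Hence the two actions agree and all homotopy groups of $A$ are flat over $R$. Theorem \ref{singular} says that $v(e)$ vanishes modulo $\mathfrak n$.

However, $v$ only depends on the spectrum, so we can compute it with the original product. This shows that $v(e)$ is a unit multiple of $ev_1=\pm eu^{p-1}$. This class is non-zero modulo $\mathfrak n$, because $e$ is invertible and $\tilde R/\mathfrak n\tilde R=\F_p$. We have reached a contradiction.
\end{proof}

\begin{thebibliography}{SVW99}

\bibitem[Ang08]{Ang08}
V.~Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. \textbf{12} (2008), 987--1032.

\bibitem[Bak91]{Bak91}
A.~Baker, \emph{$A_\infty$ structures on some spectra related to Morava $K$-theories}, Quart. J. Math. Oxford \textbf{42} (1991), 403--419.

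\bibitem[Bha16]{Bha16}
P.~Bhattacharya, \emph{Higher associativity of Moore spectra}, arXiv:1607.02702.

\bibitem[BM13]{BM13}
M.~Basterra and M.~A. Mandell, \emph{The multiplication on $BP$}, J. Topol. \textbf{6} (2013), 285--310.

\bibitem[Bur22]{Bur22}
R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem[Car81]{Car81}
G.~Carlsson, \emph{A counterexample to a conjecture of Steenrod}, Invent. Math. \textbf{64} (1981), 171--174.

\bibitem[Car01]{Car01}
G.~Carlsson, \emph{Problem session}, Homology Homotopy Appl. \textbf{3} (2001), no.~2, vii--xv.

\bibitem[Cor63]{Cor63}
A.~L.~S. Corner, \emph{Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. (3) \textbf{13} (1963), 687--710.

\bibitem[GH04]{GH04}
P.~G. Goerss and M.~J. Hopkins, \emph{Moduli spaces of commutative ring spectra}, London Math. Soc. Lecture Note Ser., vol. 315, 2004, pp.~151--200.

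\bibitem[Hol72]{Hol72}
R.~Holzsager, \emph{Stable splitting of $K(G,1)$}, Proc. Amer. Math. Soc. \textbf{31} (1972), 305--306.

\bibitem[HS99]{HS99}
M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[HW18]{HW18}
J.~Hahn and D.~Wilson, \emph{Quotients of even rings}, arXiv:1809.04723.

\bibitem[Iya07]{Iya07}
O.~Iyama, \emph{Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories}, Adv. Math. \textbf{210} (2007), 22--50.

\bibitem[Lan76]{Lan76}
P.~S. Landweber, \emph{Homological properties of comodules over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. \textbf{98} (1976), 591--610.

\bibitem[Law18]{Law18}
T.~Lawson, \emph{Secondary power operations and the Brown--Peterson spectrum at the prime $2$}, Ann. of Math. (2) \textbf{188} (2018), 513--576.

\bibitem[Lur17]{Lur17}
J.~Lurie, \emph{Higher algebra}, 2017.

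\bibitem[Mur20]{Mur20}
F.~Muro, \emph{Enhanced $A_\infty$-obstruction theory}, J. Homotopy Relat. Struct. \textbf{15} (2020), 61--112.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Rez98]{Rez98}
C.~Rezk, \emph{Notes on the Hopkins--Miller theorem}, Contemp. Math., vol. 220, 1998, pp.~313--366.

\bibitem[Rob89]{Rob89}
A.~Robinson, \emph{Obstruction theory and the strict associativity of Morava $K$-theories}, London Math. Soc. Lecture Note Ser., vol. 139, 1989, pp.~143--152.

\bibitem[Sch71]{Sch71}
M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

\bibitem[SVW99]{SVW99}
R.~Schw\"anzl, R.~M. Vogt, and F.~Waldhausen, \emph{Adjoining roots of unity to $E_\infty$ ring spectra in good cases---a remark}, Contemp. Math., vol. 239, 1999, pp.~245--249.

\bibitem[Vak06]{Vak06}
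R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
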